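# The Dimension Dependence of DDPM: Matching Upper and Lower Bounds from One-Time Marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the error of the DDPM sampler depends on the dimension $d$. If the scores of the noised data have normalized Lipschitz constant $L$, the KL error after $T$ steps is $\tilde O(dL/T^2)$. This improves the known rate $\tilde O(d\min\{d,L^2\}/T^2)$, and we give examples that attain it up to logarithms for small step sizes. Without smoothness, we prove that every time grid needs $\Omega(d)$ steps to reach constant accuracy, even with exact scores. The previous lower bound was of order $\sqrt d$. The analysis compares one-time marginals instead of paths, and rests on an exact identity of De Bruijn type.

## 1 Introduction

Denoising diffusion probabilistic models (DDPM) generate samples by reversing a Gaussian noising process [1]. We index this process by its signal-to-noise ratio, as in stochastic localization [2]. Let $X\in\mathbb R^d$ follow the data distribution, let $B$ be an independent Brownian motion, and set $Y_t=tX+B_t$. Write $p_t$ for the density of $Y_t$, and $m_t(y)=\mathbb E[X\mid Y_t=y]$ for the denoiser. For another Brownian motion $B'$,
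$$dY_t=m_t(Y_t)\,dt+dB'_t. \tag{1}$$

Fix a grid $0<t_0<\dots<t_T$ with steps $h_k=t_{k+1}-t_k$, and estimates $\hat m_k$ of $m_{t_k}$. The DDPM sampler is the recursion
$$\hat Y_0\sim\mathcal N(0,t_0I),\qquad \hat Y_{k+1}=\hat Y_k+h_k\hat m_k(\hat Y_k)+\sqrt{v_k}\,\xi_k, \tag{2}$$
with independent standard Gaussian vectors $\xi_k$. The usual coordinates are $x=Y_t/\sqrt{t(1+t)}$ and $\bar\alpha=t/(1+t)$. The two variance choices of [1] become $v_k=h_k$ and $v_k=h_k(1+t_{k+1})/(1+t_k)$. As is customary, we compare the law $\hat p_T$ of $\hat Y_T$ with $p_{t_T}$.

Girsanov's theorem gives a KL error of $\tilde O(d/T)$ for all data with a second moment [3]. Later work improved this to $\tilde O(d/T)$ in total variation [4] and to $\tilde O(d^2/T^2)$ in KL [5, 6]. Each of these bounds needs about $d$ steps to be informative. Jiao, Zhou and Li [6] showed that about $L\sqrt d$ steps suffice for $L$-Lipschitz scores, and that Gaussian data require about $\sqrt d$.

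This leaves two questions. Does DDPM really need a number of steps linear in $d$? And what is the correct dependence on $L$ between the two extremes?

**Our contributions:** We show that the answer to the first question is yes, for every grid. For the second, the total variation error is of order $\sqrt{dL}/T$, up to logarithms. Hence DDPM is sublinear, up to logarithms, whenever $L\ll d$; the previous guarantee required $L\ll\sqrt d$.

We share our focus on one-time marginals with the analysis of Langevin discretization by Mou, Flammarion, Wainwright and Bartlett [7]. They observed that one-time marginals feel a frozen drift only through its backward conditional expectation, in which the leading Brownian fluctuation cancels. They estimated the remainder by integration by parts and a De Bruijn inequality, assuming a bounded second derivative of the drift. For the diffusion (1), we show that the mean square of this remainder can be computed exactly, with no such assumption. We then construct data for which the remainder produces a bias of the same order as the upper bound.

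| Paper | Assumption | Steps sufficient | Steps necessary |
|---|---|---|---|
| [3] | none | $d/\varepsilon^2$ | – |
| [4, 5] | none | $d/\varepsilon$ | – |
| [6] | smoothness $L$ | $\min\{d,L\sqrt d\}/\varepsilon$ | $\sqrt d/\varepsilon$ (for KL error $\varepsilon^2$) |
| This paper | smoothness $L$ | $\sqrt{dL}/\varepsilon$ | $\sqrt{dL}/\varepsilon$ (geometric grids, small steps) |
| This paper | none | $d/\varepsilon$ | $d$ (all grids, $\varepsilon<1/4$) |

*Table 1. Number of DDPM steps for total variation error $\varepsilon$, omitting logarithms.*

**Related work:** We compare marginals through an auxiliary chain that follows the probability flow and then adds noise. This device comes from [4, 5, 6]. The evolution of the posterior covariance used in Section 4 is known from stochastic localization [8] and from formulas for derivatives of the mean-squared error [9]. Our addition is to combine it with Bochner's formula, which eliminates all third derivatives.

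Modified samplers have other guarantees. Chen, Chewi, Daskalakis and Rakhlin [10] add a rejection step and obtain complexity of order $\sqrt{dL}$, with polylogarithmic dependence on the accuracy. Our results concern the uncorrected recursion (2).

Xun and Price [11] prove that any algorithm needs $\tilde\Omega(\sqrt d)$ queries to approximate scores, using random mixtures with a hidden number of centers. We borrow the idea of hiding this number. The abrupt capture of a trajectory by one center is the collapse transition of [12]; see also [13]. To our knowledge, no lower bound beyond order $\sqrt d$ was known for DDPM.

**Notation:** We write $|\cdot|$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $A:B=\operatorname{tr}(A^\top B)$. The letters $c,C$ denote positive universal constants. We set
$$\Sigma_t=\nabla m_t=\operatorname{Cov}(X\mid Y_t=\cdot),\qquad A_t=t\Sigma_t(Y_t),\qquad M_j(t)=\mathbb E\operatorname{tr}A_t^j .$$
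The score is $s_t=\nabla\log p_t=m_t-y/t$, and $\mathcal L_t=\Delta+\langle s_t,\nabla\rangle$ acts on vector fields coordinatewise. With $\zeta=B_t/\sqrt t$, we have $A_t=\operatorname{Cov}(\zeta\mid Y_t)$ and $\sqrt t\,s_t(Y_t)=-\mathbb E[\zeta\mid Y_t]$. Hence $M_1\le d$ and $\mathbb E|s_t(Y_t)|^2\le d/t$.

## 2 Main Results

We first state the upper bound and the two lower bounds, and then outline their proofs.

### 2.1 Statement of main results

**Assumption 1 (Data and denoiser).** We have $\mathbb E|X|^2<\infty$, and
$$\varepsilon_{\rm sc}^2:=\sum_{k<T}h_k\,\mathbb E|\hat m_k(Y_{t_k})-m_{t_k}(Y_{t_k})|^2<\infty .$$

**Assumption 2 (Geometric grid).** For some $\eta\in(0,\frac12]$, we have $t_k=(1+\eta)^kt_0$ and $h_k\le v_k\le(1+\eta)h_k$.

**Assumption 3 (Smoothness).** For some $L\ge1$ and all $t>0$, we have $M_3(t)\le L\,(M_2(t)+d)$.

Assumption 2 covers both variance choices of [1]. Since $t\nabla s_t(Y_t)=A_t-I$, Assumption 3 is an averaged Lipschitz condition on the score. Up to constants, it is weaker than the high-probability condition of [6], as the next lemma shows. The proof is in Appendix A.

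**Lemma 1.**

(a) If $\mathbb P(\|A_t\|_{\rm op}>L')\le d^{-4}$ for all $t$, then Assumption 3 holds with $L=\max\{L',C\}$.

(b) If $X$ consists of independent blocks of dimension at most $n$, then Assumption 3 holds with $L=\max\{8n,C\}$, and the hypothesis of (a) holds with $L'=4n+20\log d$.

In particular, every distribution satisfies Assumption 3 with $L=Cd$.

**Theorem 1.** Under Assumptions 1 and 2,
$$D_{\rm KL}(p_{t_T}\|\hat p_T)\le\frac{t_0}2\mathbb E|X|^2+\frac32\varepsilon_{\rm sc}^2+2\eta^2d\log\frac{t_T}{t_0}+6\eta^2\int_{t_0}^{7t_T}(M_2+M_3)\frac{dt}t .$$

**Corollary 1.** Under Assumptions 1–3, with $\Lambda=3+\log(t_T/t_0)$,
$$D_{\rm KL}(p_{t_T}\|\hat p_T)\le\frac{t_0}2\mathbb E|X|^2+\frac32\varepsilon_{\rm sc}^2+\frac{32\,dL\Lambda^3}{T^2}.$$

Take $t_0=\varepsilon^2/\mathbb E|X|^2$. By Pinsker's inequality, $O(\sqrt{dL}\,\Lambda^{3/2}/\varepsilon)$ steps give total variation error $O(\varepsilon+\varepsilon_{\rm sc})$.

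Both lower bounds use the exact denoiser $\hat m_k=m_{t_k}$. The first allows an arbitrary grid.

**Theorem 2.** There are universal constants $c,C,d_0$ with the following property. Let $d\ge d_0$, and take any grid with $T\le cd$ steps and any variances $v_k\in[h_k,2h_k]$. Then some data distribution with $t_T\mathbb E|X|^2\le Cd$ satisfies
$$\mathrm{TV}(p_{t_T},\hat p_T)\ge\tfrac14 .$$

Together with Corollary 1, this shows that the worst-case complexity at constant accuracy is $\tilde\Theta(d)$. The second lower bound identifies the joint dependence on $d$, $L$ and $T$.

**Theorem 3.** There are universal constants $c,C,n_0$, and numbers $\eta_0(n)>0$, with the following property. For all $d\ge n\ge n_0$ and every terminal time $t_T$, some data distribution satisfies Assumption 3 with $L=8n$, has $t_T\mathbb E|X|^2\le Cd$, and obeys
$$\mathrm{TV}(p_{t_T},\hat p_T)\ge c\min\{1,\eta\sqrt{dL}\}$$
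whenever Assumption 2 holds with $\eta\le\eta_0(n)$ and $t_0\le\eta^2t_T$.

Since $\eta\ge\log(t_T/t_0)/T$, the factor $dL$ in Corollary 1 cannot be reduced by more than logarithms. The choice $n=d$ shows that the order $d/T$ in total variation is attained. The threshold $\eta_0(n)$ does not depend on $d$.

### 2.2 Overview of proof

**Step 1:** We build a chain that has exactly the marginals $p_{t_k}$ and whose transitions are close to those of (2). The difference is governed by the vector field $\mathcal L_tm_t$.

**Proposition 1.** If $X$ is bounded and Assumptions 1 and 2 hold, then
$$D_{\rm KL}(p_{t_T}\|\hat p_T)\le\frac{t_0}2\mathbb E|X|^2+\frac32\varepsilon_{\rm sc}^2+2\eta^2d\log\frac{t_T}{t_0}+6\eta^2\int_{t_0}^{(1+\eta)^2t_T}t^2\,\mathbb E|\mathcal L_tm_t(Y_t)|^2dt .$$

**Step 2:** We compute the last integrand. Its third-derivative part turns out to be a time derivative.

**Proposition 2.** If $X$ is bounded, then $tM_1'=M_1-M_2$, and
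$$t^2\,\mathbb E|\mathcal L_tm_t(Y_t)|^2=M_2'(t)+\frac{M_3(t)-M_2(t)}t .$$

**Step 3:** For the lower bounds, we mix a Gaussian with exponentially many atoms. The exact diffusion commits to an atom within a time of order $1/d$, and a coarse grid misses this event. That proves Theorem 2. A fine grid misses it with a small probability, which we bound from below. Throughout, $t_*=255$.

**Proposition 3.** For every $n\ge n_0$, there are a distribution on $\mathbb R^n$ with $\mathbb E|X|^2\le Cn$, a function $W:\mathbb R^n\to[0,1]$ with $\mathbb EW(Y_{t_*})=\frac12$, and a number $\eta_0(n)>0$ such that
$$\mathbb EW(\hat Y_T)\le\tfrac12-c\,\eta n .$$
This holds for the exact denoiser, under Assumption 2 with $t_T=t_*$, $\eta\le\eta_0(n)$ and $t_0\le\eta^2t_*$.

Theorem 3 follows by taking independent copies of this example.

## 3 Marginal Flows and the KL Bound: Proof of Proposition 1

In this section and the next, $X$ is bounded. All spatial derivatives of $m_t$ are then bounded, because they are posterior cumulants, and $p_t$ has Gaussian tails. This justifies each integration by parts.

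The function $U=\log\mathbb E e^{\langle y,X\rangle-t|X|^2/2}$ satisfies $\nabla U=m_t$ and $\partial_tU+\frac12\Delta U+\frac12|\nabla U|^2=0$. Let $\mathcal G=\partial_t+\langle m_t,\nabla\rangle+\frac12\Delta$ be the generator of (1). Differentiating once and twice in $y$ gives
$$\mathcal Gm=0,\qquad \mathcal G\Sigma=-\Sigma^2 . \tag{3}$$

### 3.1 Intuition

Along a path, $m_{t-h}(Y_{t-h})-m_t(Y_t)$ has size $\sqrt h$. This is the term that limits the Girsanov bound. As in [7], one can instead average the frozen drift given the present position. Conditionally on $Y_t=y$, the past is a Brownian bridge, so (3) gives
$$\mathbb E[m_{t-h}(Y_{t-h})\mid Y_t=y]-m_t(y)=h\big(\Delta m_t+\Sigma_ts_t\big)(y)+o(h)=h\,\mathcal L_tm_t(y)+o(h).$$
Bounding $\Delta m_t$ and $\Sigma_ts_t$ separately loses a cancellation between them, so we keep them together. The next two subsections prove a non-asymptotic bound in which the same vector field appears.

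### 3.2 A flow with conditional expectation as its velocity

Let $\zeta$ be a standard Gaussian vector independent of $X$, and consider the equation
$$\frac{d\Xi_r}{dr}=\mathbb E[X\mid rX+\zeta=z]\Big|_{z=\Xi_r}=m_{r^2}(r\Xi_r). \tag{4}$$

**Lemma 2.** If $\Xi_u$ has the law of $uX+\zeta$ for some $u>0$, then $\Xi_r$ has the law of $rX+\zeta$ for all $r\ge u$. Moreover,
$$\frac{d^2\Xi_r}{dr^2}=-r\,(\mathcal L_{r^2}m_{r^2})(r\Xi_r).$$

*Proof.* For a test function $f$, the tower property gives
$$\frac d{dr}\mathbb Ef(rX+\zeta)=\mathbb E\big\langle\nabla f(rX+\zeta),\,\mathbb E[X\mid rX+\zeta]\big\rangle .$$
So the laws of $rX+\zeta$ solve the continuity equation of (4). The velocity is bounded and Lipschitz on compact intervals of $r$, so this solution is unique. For the second claim, put $y=r\Xi_r$ and use $\partial_tm=-\Sigma m-\frac12\Delta m$:
$$\frac{d^2\Xi_r}{dr^2}=2r\,\partial_tm+\Sigma\Big(\frac yr+rm\Big)=-r\Big(\Delta m+\Sigma\Big(m-\frac y{r^2}\Big)\Big). \qquad\square$$

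### 3.3 Comparison with the sampler

Fix $k$, and abbreviate $t=t_k$, $t'=t_{k+1}$, $h=\eta t$ and $v=v_k$. Put
$$u=\sqrt t,\qquad\lambda=\sqrt{t'-v},\qquad u'=t'/\lambda .$$
Assumption 2 gives $t(1-\eta^2)\le\lambda^2\le t$. Since $\eta\le\frac12$, it follows that
$$0\le1-\lambda/u\le\eta^2,\qquad u'^2\le(1+\eta)^3t,\qquad 0\le u'-u\le2\eta u .$$

Let $\tilde Y_0\sim p_{t_0}$. Given $\tilde Y_k=y$, run (4) from $\Xi_u=y/u$, and set $\tilde Y_{k+1}=\lambda\Xi_{u'}+\sqrt v\,\xi_k$. If $\tilde Y_k\sim p_t$, then Lemma 2 shows that $\lambda\Xi_{u'}$ has the law of $t'X+\lambda\zeta$. Because $\lambda^2+v=t'$, we obtain $\tilde Y_{k+1}\sim p_{t'}$.

Taylor's formula and Lemma 2 give
$$\lambda\Xi_{u'}=y+h\,m_t(y)+(1-\lambda/u)\,t\,s_t(y)+R_k,\qquad R_k=-\lambda\int_u^{u'}(u'-r)\,r\,(\mathcal L_{r^2}m_{r^2})(r\Xi_r)\,dr .$$
Here $r\Xi_r\sim p_{r^2}$. By Cauchy–Schwarz and the substitution $\tau=r^2$,
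$$\mathbb E|R_k|^2\le t\,\frac{(2\eta u)^3}3\cdot\frac12\int_t^{u'^2}\sqrt\tau\;\mathbb E|\mathcal L_\tau m_\tau(Y_\tau)|^2d\tau\le\frac43\eta^3t\int_t^{(1+\eta)^3t}\tau^2\,\mathbb E|\mathcal L_\tau m_\tau(Y_\tau)|^2d\tau .$$

The transitions of $\tilde Y$ and $\hat Y$ are Gaussian with the same covariance $vI$, and $v\ge\eta t$. Using $\mathbb E|s_t(Y_t)|^2\le d/t$, their expected KL divergence under $\tilde Y_k\sim p_t$ is at most
$$\frac32h\,\mathbb E|\hat m_k(Y_t)-m_t(Y_t)|^2+\frac32\eta^3d+2\eta^2\int_t^{(1+\eta)^3t}\tau^2\,\mathbb E|\mathcal L_\tau m_\tau(Y_\tau)|^2d\tau .$$

We now sum over $k$, using the chain rule and data processing. Almost every $\tau$ lies in at most three of the intervals, and $\eta T\le\frac54\log(t_T/t_0)$. By convexity, the initial laws contribute at most $t_0\mathbb E|X|^2/2$. This proves Proposition 1. $\square$

## 4 Regularity Estimates: Proof of Proposition 2

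We use Bochner's formula. For a density $p$ and $\mathcal L=\Delta+\langle\nabla\log p,\nabla\rangle$, two integrations by parts give
$$\int(\mathcal Lf)^2p=\int\Big(\|\nabla^2f\|_F^2-\langle\nabla f,(\nabla^2\log p)\nabla f\rangle\Big)p . \tag{5}$$
Apply it to each coordinate of $m_t$, with $\nabla^2\log p_t=\Sigma_t-I/t$. With all functions evaluated at $Y_t$,
$$\mathbb E|\mathcal L_tm_t|^2=\mathbb E\|\nabla\Sigma_t\|_F^2+\frac1t\mathbb E\operatorname{tr}\Sigma_t^2-\mathbb E\operatorname{tr}\Sigma_t^3 .$$
On the other hand, Itô's formula and (3) give the De Bruijn-type identities
$$\frac d{dt}\mathbb E\operatorname{tr}\Sigma_t=-\mathbb E\operatorname{tr}\Sigma_t^2,\qquad\frac d{dt}\mathbb E\operatorname{tr}\Sigma_t^2=\mathbb E\|\nabla\Sigma_t\|_F^2-2\,\mathbb E\operatorname{tr}\Sigma_t^3 .$$
The first says that $tM_1'=M_1-M_2$. The second eliminates $\nabla\Sigma_t$ from the preceding display:
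$$\mathbb E|\mathcal L_tm_t|^2=\frac d{dt}\mathbb E\operatorname{tr}\Sigma_t^2+\frac1t\mathbb E\operatorname{tr}\Sigma_t^2+\mathbb E\operatorname{tr}\Sigma_t^3 .$$
Multiplying by $t^2$ proves Proposition 2. $\square$

**Proof of Theorem 1.** Let $b=(1+\eta)^2t_T$, so that $eb\le7t_T$. Let $\omega=1$ on $[t_0,b]$, and $\omega(t)=1-\log(t/b)$ on $[b,eb]$. Integrating Proposition 2 against $\omega$ gives
$$\int_{t_0}^bt^2\,\mathbb E|\mathcal L_tm_t|^2dt\le\int_b^{eb}M_2\frac{dt}t+\int_{t_0}^{eb}M_3\frac{dt}t .$$
With Proposition 1, this proves the theorem for bounded $X$. Appendix A removes the boundedness. $\square$

**Proof of Corollary 1.** From $tM_1'=M_1-M_2$ and $0\le M_1\le d$, we get
$$\int_{t_0}^{7t_T}M_2\frac{dt}t\le d+d\log\frac{7t_T}{t_0}\le d\Lambda . \tag{6}$$
Appendix A extends (6) to unbounded $X$. Assumption 3 then bounds the corresponding integral of $M_3$ by $2Ld\Lambda$. So the last two terms in Theorem 1 sum to at most $20\eta^2dL\Lambda$. Finally, $\eta\le5\Lambda/(4T)$. $\square$

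## 5 Lower Bounds

The substitution $(X,t_k,v_k)\mapsto(aX,t_k/a^2,v_k/a^2)$ divides both $Y$ and $\hat Y$ by $a$. It preserves total variation, Assumptions 2 and 3, and the product $t_T\mathbb E|X|^2$. We may therefore assume that $t_T=t_*=255$.

### 5.1 A Gaussian mixed with a random codebook

We work in $\mathbb R^n$. Draw $J$ uniformly from $\{n,\dots,2n-1\}$, set $N=2^J$, and draw independent codewords $x_1,\dots,x_N\sim\mathcal N(0,I)$. Write $\mathbf E$ and $\mathbf P$ for this randomness. The data distribution is
$$\frac12\,\mathcal N(0,I)+\frac1{2N}\sum_{i=1}^N\delta_{x_i} .$$
Its second moment has $\mathbf E$-mean $n$.

For purely Gaussian data, $Y_t$ has law $\gamma_t=\mathcal N(0,t(1+t)I)$, and the posterior is $\Pi=\mathcal N(\mu,I/(1+t))$ with $\mu=y/(1+t)$. We write $\mathbb E_\gamma$ and $\mathbb P_\gamma$ when $y\sim\gamma_t$. Define
$$\rho(x)=\frac{d\Pi}{d\mathcal N(0,I)}(x)=(1+t)^{n/2}e^{|x|^2/2-(1+t)|x-\mu|^2/2},\qquad w_i=\frac{\rho(x_i)}N,\qquad Z_t(y)=\sum_iw_i .$$
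By Bayes' rule, $Z_t$ is the density of the noised codebook component with respect to $\gamma_t$. Therefore
$$p_t=\tfrac12(1+Z_t)\gamma_t,\qquad m_t=\frac y{1+t}+g_t,\qquad g_t=\nabla\log(1+Z_t)=\frac{\sum_iw_i(x_i-\mu)}{1+Z_t}. \tag{7}$$
For a fixed codebook, $Z_t$ is a Schwartz function of $y$ that depends smoothly on $t\in[0,t_*]$.

The next lemma, proved in Appendix B, contains all that we need about the codebook.

**Lemma 3.** Fix $t\in(0,t_*]$, $y\in\mathbb R^n$ and $b>0$, and put $\delta=\sqrt{n+|y|^2}/n$. Let $\chi$ be a vector-valued function with mean zero and covariance $K$ under $\Pi$. Then:

(a) $\mathbf P(\max_iw_i>b)\le2/(nb)$.

(b) $\mathbf E\big|\sum_iw_i\chi(x_i)1\{w_i\le b\}\big|^2\le\frac{2b}n\operatorname{tr}K+C\delta\|K\|_{\rm op}$.

(c) $\mathbf E\big|\sum_iw_i\chi(x_i)/(1+Z_t)\big|^2\le\frac8n\operatorname{tr}K+C\delta\|K\|_{\rm op}$.

(d) $\mathbf P(Z_t\ge3)\le3/n$, and $\mathbf E(Z_t-3)_+\le\Pi(\rho>2^n)+1/n$.

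(e) If $t=t_*$, then $\mathbf E\sqrt{Z_t}\le2^{-n/2}$.

### 5.2 Proof of Theorem 2

Take $n=d$. Let $\hat P$ be the path law of the sampler. Let $Q$ be the path law of (2) with the Gaussian denoiser $y/(1+t_k)$, which does not depend on the codebook. Under $Q$, the sequence $\hat Y_k/(1+t_k)$ is a centered random walk with variance at most $2t_*$ per coordinate. Hence $\mathbb E_Q|\hat Y_k|^2\le Cn$. Set
$$S=\sum_{k<T}\mathbb E_Q\min\{1,h_k|g_{t_k}(\hat Y_k)|^2\}.$$

We first claim that $\mathrm{TV}(\hat P,Q)\le S+\sqrt S$. Let $Q'$ be the chain that uses the exact denoiser when $h_k|g_{t_k}(\hat Y_k)|^2\le1$, and the Gaussian denoiser otherwise. Since $v_k\ge h_k$, we have $D_{\rm KL}(Q\|Q')\le S/2$, and so $\mathrm{TV}(Q,Q')\le\sqrt S/2$. The measures $Q'$ and $\hat P$ agree on the event that the threshold is never exceeded. Its complement has $Q$-probability at most $S$, and thus $Q'$-probability at most $S+\sqrt S/2$. The claim follows by the triangle inequality.

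Next apply Lemma 3(a) and (b) with $\chi(x)=x-\mu$ and $b=(h_kn)^{-1/2}$. Here $\operatorname{tr}K\le n$ and $\|K\|_{\rm op}\le1$. For each fixed $y$,
$$\mathbf E\min\{1,h_k|g_{t_k}(y)|^2\}\le\frac2{nb}+2bh_k+Ch_k\delta=4\sqrt{h_k/n}+Ch_k\delta .$$
Since $\sum_kh_k\le t_*$, Cauchy–Schwarz gives
$$\mathbf ES\le C\sqrt{T/n}+C/\sqrt n .$$

Finally, consider the event $\mathcal A=\{y:Z_{t_*}(y)\ge1\}$. By (7) and the claim,
$$p_{t_*}(\mathcal A)\ge\tfrac12\mathbb E_\gamma[Z_{t_*}1_{\mathcal A}]\ge\tfrac12-\tfrac12\mathbb E_\gamma\sqrt{Z_{t_*}},\qquad\hat p_T(\mathcal A)\le\mathbb E_Q\sqrt{Z_{t_*}(\hat Y_T)}+S+\sqrt S .$$
So $\mathrm{TV}(p_{t_*},\hat p_T)\ge\frac12-D$, where $D\ge0$ is the sum of the four error terms. By Lemma 3(e), $\mathbf ED\le1/100$ when $T/n$ is small and $n$ is large. Markov's inequality yields a codebook with $D\le\frac14$ and $\mathbb E|X|^2\le2n$. $\square$

### 5.3 Proof of Proposition 3

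Let $W_t=Z_t/(1+Z_t)$ be the posterior probability of the codebook component, so that $\mathbb EW_t(Y_t)=\frac12$. We take $W=W_{t_*}$. Define
$$\Gamma(t)=\mathbb E[\Sigma_t:\nabla^2W_t](Y_t),\qquad\Theta(t)=\mathbb E\,\Delta W_t(Y_t).$$
Integration by parts gives $\Gamma=-\mathbb E\langle\mathcal L_tm_t,\nabla W_t\rangle$. Thus $\Gamma$ is the effect on $W$ of the remainder found in Section 3.1. The following expansion, of Talay–Tubaro type [14], is proved in Appendix C.

**Lemma 4.** Fix a codebook. As $\eta\to0$, uniformly over the grids and variances in Proposition 3,
$$\mathbb EW(\hat Y_T)-\frac12\le-\frac\eta2\int_0^{t_*}\big(t\Gamma(t)-|\Theta(t)|\big)dt+o(\eta).$$

It remains to find a codebook for which this integral is at least $cn$.

**Integration by parts.** Put $V=\log(1+Z_t)$, so that $g=g_t=\nabla V$. Also put
$$\varrho=\frac1{t(1+t)},\qquad\mathcal L^\gamma=\Delta-\varrho\langle y,\nabla\rangle,\qquad q=\frac{\mathcal L^\gamma Z_t}{1+Z_t}.$$
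Then $\mathcal L^\gamma V=q-|g|^2$. We also have $\Sigma_t=I/(1+t)+\nabla^2V$ and $\nabla^2W_t=e^{-V}(\nabla^2V-gg^\top)$. Since $p_t=\frac12e^V\gamma_t$,
$$2\Theta=\mathbb E_\gamma[\Delta V-|g|^2],\qquad 2\Gamma=\mathbb E_\gamma\big[\|\nabla^2V\|_F^2-\langle g,\nabla^2V\,g\rangle\big]+\frac{2\Theta}{1+t}.$$

Formula (5) for $\gamma_t$ gives $\mathbb E_\gamma\|\nabla^2V\|_F^2=\mathbb E_\gamma[(\mathcal L^\gamma V)^2-\varrho|g|^2]$. One more integration by parts gives $\mathbb E_\gamma\langle g,\nabla^2Vg\rangle=-\frac12\mathbb E_\gamma[|g|^2\mathcal L^\gamma V]$. Hence
$$2\Gamma=\mathbb E_\gamma\big[(|g|^2-q)(\tfrac12|g|^2-q)\big]-\varrho\,\mathbb E_\gamma|g|^2+\frac{2\Theta}{1+t}.$$

The product in brackets is at least $\frac14|g|^4-\frac54q^2$. Moreover, $|\mathbb E_\gamma\Delta V|=\varrho|\mathbb E_\gamma\langle y,g\rangle|\le(n\,\mathbb E_\gamma|g|^2/t)^{1/2}$. Therefore
$$2\big(t\Gamma-|\Theta|\big)\ge\frac t4\,\mathbb E_\gamma|g|^4-\mathcal E(t),\qquad\mathcal E(t):=\frac54t\,\mathbb E_\gamma q^2+3\,\mathbb E_\gamma|g|^2+2\sqrt{n\,\mathbb E_\gamma|g|^2/t}. \tag{8}$$

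**Choice of the codebook.** Lemma 3(c) with $\chi=x-\mu$ gives $\mathbf E\,\mathbb E_\gamma|g|^2\le C$. The function $q$ has the form in Lemma 3(c), with
$$\chi(x)=|x-\mu|^2-\frac n{1+t}-\varrho\langle y,x-\mu\rangle .$$
Under $\Pi$, this has mean zero and variance at most $2n+|y|^2/t^2$. It follows that $\mathbf E\,\mathbb E_\gamma q^2\le C\sqrt n/t$ for $t\le t_*$.

Now take $t=1$, and draw $y\sim\gamma_1$ and then $x\sim\Pi$. The variable $\log\rho(x)$ is a sum of $n$ i.i.d. terms with mean $\frac12\log2$ and finite variance. By Chebyshev's inequality, $\mathbb E_\gamma\Pi(\rho>2^n)\le C/n$.

Combining these bounds with Lemma 3(d), (e) and Markov's inequality, we find one codebook with $\mathbb E|X|^2\le Cn$ and
$$\int_0^{t_*}\mathcal E\,dt\le C\sqrt n,\qquad\int_1^{t_*}\mathbb P_\gamma(Z_t\ge3)\,dt\le\frac Cn,\qquad\mathbb E_\gamma\sqrt{Z_{t_*}}+\mathbb E_\gamma(Z_1-3)_+\le\frac Cn . \tag{9}$$

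**The fourth moment is large.** For purely Gaussian data, the likelihood ratio $Z_t(Y_t)$ is a martingale with mean one. Its quadratic variation has rate $(1+Z_t)^2|g_t|^2$. Define $\Phi$ by
$$\Phi(0)=0,\qquad\Phi'(z)=-\frac1{1+\max\{z,3\}} .$$
Then $\Phi''(z)=1\{z\ge3\}/(1+z)^2$ almost everywhere, and $-\sqrt z\le\Phi(z)\le-\frac14\min\{z,3\}$. Itô's formula gives
$$\frac12\int_1^{t_*}\mathbb E_\gamma\big[|g_t|^21\{Z_t\ge3\}\big]dt=\mathbb E_\gamma\Phi(Z_{t_*})-\mathbb E_\gamma\Phi(Z_1)\ge\frac14-\mathbb E_\gamma\sqrt{Z_{t_*}}-\frac14\mathbb E_\gamma(Z_1-3)_+ .$$

For large $n$, the right side is at least $\frac18$. By Cauchy–Schwarz and the second bound in (9),
$$\int_1^{t_*}\mathbb E_\gamma|g_t|^4dt\ge\frac{1/16}{C/n}=cn .$$
Substituting into (8) yields
$$\int_0^{t_*}(t\Gamma-|\Theta|)\,dt\ge cn-C\sqrt n .$$
For $n\ge n_0$ this is at least $cn/2$, and Lemma 4 completes the proof. $\square$

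### 5.4 Proof of Theorem 3

Take $\kappa=\lfloor d/n\rfloor\ge d/(2n)$ independent copies of the distribution in Proposition 3, and set the remaining coordinates to zero. After enlarging $n_0$, Lemma 1(b) gives Assumption 3 with $L=8n$. Both $p_{t_*}$ and $\hat p_T$ factorize over the blocks.

Map each block $y^{(j)}$ to an independent Bernoulli variable with mean $W(y^{(j)})$. Under $p_{t_*}$, this produces $\kappa$ fair bits. Under $\hat p_T$, it produces $\kappa$ i.i.d. bits with mean $\frac12-\beta$, where $\beta\ge c\eta n$.

These two laws are at total variation distance at least $c\min\{1,\beta\sqrt\kappa\}$. To see this, use an odd number $2l+1\in\{\kappa-1,\kappa\}$ of bits with mean $\theta$. The probability that most of them equal one is increasing in $\theta$, with derivative
$$(2l+1)\binom{2l}l\big(\theta(1-\theta)\big)^l .$$
This is at least $c\sqrt\kappa$ for $|\theta-\frac12|\le1/(4\sqrt\kappa)$. Since $\beta\sqrt\kappa\ge c\eta\sqrt{dL}$, data processing proves the theorem. $\square$

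## 6 Discussion

We have shown that the worst-case complexity of DDPM at constant accuracy is linear in the dimension, up to logarithms. Under a smoothness condition, its total variation error is of order $\sqrt{dL}/T$. The upper bound and the small-step lower bound come from the same vector field $\mathcal L_tm_t$, the part of the freezing error that survives backward conditioning.

The lower bounds have limits. Theorem 2 covers all grids but only constant accuracy. Theorem 3 covers geometric grids, and its threshold $\eta_0(n)$ is not explicit. Both use exponentially many atoms, and both concern the recursion (2) only. We expect that $\eta_0(n)$ can be taken of order $1/n$, but we have not proved this.

## Appendix A: Proofs Omitted from Sections 2 and 4

**Proof of Lemma 1.** Let $H=\mathbb E[|\zeta|^2\mid Y_t]$, so that $\|A_t\|_{\rm op}\le\operatorname{tr}A_t\le H$.

For (a), Cauchy–Schwarz and Jensen's inequality give
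$$M_3\le L'M_2+(\mathbb EH^6)^{1/2}d^{-2}\le L'M_2+Cd .$$

For (b), the matrix $A_t$ is block diagonal. In one block, $\mathbb Ee^{H/4}\le2^{n/2}\le e^n$, so $\mathbb P(H>4n+x)\le e^{-x/4}$. This gives $\mathbb E[H^31\{H>8n\}]\le8\,\mathbb E(H-4n)_+^3\le C$. Hence the block satisfies $\mathbb E\operatorname{tr}A^3\le8n\,\mathbb E\operatorname{tr}A^2+C$. Summing over at most $d$ blocks proves the first claim. A union bound with $x=20\log d$ proves the second. $\square$

**Unbounded data.** Apply the bounded case to the law of $X$ conditioned on $\{|X|\le R\}$, keeping the same $\hat m_k$. Mark the resulting quantities with a superscript $R$. As $R\to\infty$, the functions $p_t^R$, $m_t^R$ and $\Sigma_t^R$ converge pointwise to $p_t$, $m_t$ and $\Sigma_t$. For large $R$, we have $p_t^R\le2p_t$, and Jensen's inequality gives
$$p_t^R\,t\,|m_t^R-y/t|^2\le2p_t\,\mathbb E[|\zeta|^2\mid Y_t=y],\qquad p_t^R\operatorname{tr}(t\Sigma_t^R)^j\le2p_t\,\mathbb E[|\zeta|^{2j}\mid Y_t=y].$$
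By dominated convergence, the denoiser error and the integrals of $M_2$ and $M_3$ converge. The KL divergence is lower semicontinuous, so Theorem 1 and (6) pass to the limit.

## Appendix B: Proof of Lemma 3

For any nonnegative or integrable $F$, a change of measure gives
$$\mathbf E\Big[\sum_iw_iF(x_i,w_i)\,\Big|\,N\Big]=\int F(x,\rho(x)/N)\,d\Pi(x). \tag{10}$$
For every fixed $a>0$, summing a geometric series over the $n$ values of $J$ gives
$$\mathbf E\Big[\frac aN1\Big\{\frac aN\le b\Big\}\Big]\le\frac{2b}n,\qquad\mathbf E\Big[\frac Na1\Big\{\frac aN>b\Big\}\Big]\le\frac2{nb}. \tag{11}$$

**Part (a).** Apply (10) with $F=1\{w>b\}/w$, and then (11).

**Part (b).** Given $N$, the sum has independent terms. Its total conditional variance is at most $\sum_i\mathbf E[w_i^2|\chi(x_i)|^21\{w_i\le b\}\mid N]$. By (10) and (11), this has mean at most $\frac{2b}n\operatorname{tr}K$.

The conditional mean of the sum is $\int\chi\,1\{\rho\le bN\}\,d\Pi$. Since $\chi$ is centered, its squared norm is at most $\|K\|_{\rm op}\,\pi_J(1-\pi_J)$, where $\pi_J=\Pi(\rho\le b2^J)$. Let $\ell,\ell'$ be independent copies of $\log\rho$ under $\Pi$. Then
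$$\sum_J\pi_J(1-\pi_J)=\mathbb E\,\#\{J:\ell\le\log b+J\log2<\ell'\}\le1+\frac{\sqrt{2\operatorname{Var}\ell}}{\log2}.$$
The formula for $\rho$ gives
$$\operatorname{Var}\ell=\frac{|\mu|^2}{1+t}+\frac{nt^2}{2(1+t)^2}\le|y|^2+n .$$
Dividing the sum over $J$ by $n$ proves (b).

**Part (c).** Split the sum at $w_i=1$, and use (b) for the small weights. For the large weights, Cauchy–Schwarz and $w_iZ_t\le(1+Z_t)^2$ give
$$\frac{\big|\sum_{w_i>1}w_i\chi(x_i)\big|^2}{(1+Z_t)^2}\le\sum_{w_i>1}|\chi(x_i)|^2 .$$
By (10) and (11), the right side has mean at most $\frac2n\operatorname{tr}K$.

**Part (d).** Let $Z'=\sum_iw_i1\{w_i\le1\}$. Its conditional mean given $N$ is at most one, so (10) and (11) give $\mathbf E(Z'-1)_+^2\le2/n$. Hence $\mathbf P(Z'\ge3)\le1/(2n)$ and $\mathbf E(Z'-3)_+\le1/n$. To finish, use (a) with $b=1$, together with $\mathbf E(Z_t-Z')\le\Pi(\rho>2^n)$.

**Part (e).** We have $\sqrt{Z_t}\le\sum_i\sqrt{w_i}$ and $\sqrt N\le2^n$. The Hellinger affinity between $\Pi$ and $\mathcal N(0,I)$ is at most $(2\sqrt{1+t}/(2+t))^{n/2}$. At $t=255$, this is at most $8^{-n/2}$. So $\mathbf E\sqrt{Z_t}\le2^n8^{-n/2}=2^{-n/2}$. $\square$

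## Appendix C: Proof of Lemma 4

Constants in this appendix may depend on the codebook. On $[0,t_*]\times\mathbb R^n$, the functions $W_t$ and $g_t$ have bounded derivatives of all orders. The posterior third central moments are also bounded, because $w_i$ has Gaussian decay in $|x_i-\mu|$.

Fix $t=t_k$, $h=h_k$ and $y$, and let $\Psi(x)=\mathbb EW_{t+h}(y+hx+\sqrt h\,\xi)$. Since $W_t(Y_t)$ is a martingale, $W_t(y)=\mathbb E[\Psi(X)\mid Y_t=y]$. Expanding $\Psi$ around $m_t(y)$ gives
$$\Psi(m_t(y))-W_t(y)=-\frac{h^2}2\,\Sigma_t:\nabla^2W_t(y)+O\big(h^{5/2}(1+|y|)\big).$$
By the heat equation, raising the noise variance from $h$ to $v_k$ adds
$$\frac{v_k-h}2\Big(\Delta W_t(y)+O\big(\sqrt h\,(1+|y|)\big)\Big).$$

Recall that $h=\eta t$ and $0\le v_k-h\le\eta h$. Both remainders are thus $O(\eta^{3/2}h(1+|y|))$. Also, $W_0(0)=\frac12$ gives $\mathbb EW_{t_0}(\hat Y_0)=\frac12+O(t_0)$, and $t_0=O(\eta^2)$.

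The drift in (7) is globally Lipschitz and smooth in time. Couple the $\xi_k$ with the increments of $B'$, and take $\hat Y_0=B_{t_0}$. The standard Grönwall estimate for Euler's scheme then gives bounded second moments and $\max_k\mathbb E|\hat Y_k-Y_{t_k}|^2\to0$, uniformly over the admissible grids and variances. The functions $\Sigma_t:\nabla^2W_t$ and $\Delta W_t$ are bounded and Lipschitz. Summing the one-step expansions therefore yields
$$\mathbb EW(\hat Y_T)-\frac12\le-\frac\eta2\sum_{k<T}h_k\big(t_k\Gamma(t_k)-|\Theta(t_k)|\big)+o(\eta).$$
The sum is a Riemann sum of a bounded continuous function on $(0,t_*]$, with mesh at most $\eta t_*$. This proves the lemma. $\square$
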